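\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Algorithm}{Algorithm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\Ex}{\mathbb{E}}

\title{Conference Keys Beyond Tree Packing:\\
Reaching the Cut Bound with Distillable Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conference key capacity of a network of Bell pairs was recently shown to
be its spanning-tree packing rate, which is the multivariate mutual
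information of the pairwise keys. We show that this formula does not extend to
all distillable links, that is, links whose distillable entanglement,
distillable key and relative entropy of entanglement coincide. On the complete
graph with $m$ nodes, there are such links of capacity $n$ with conference key
capacity $(m-1)n-O_m(\sqrt n)$, whereas tree packing gives $mn/2$. This meets
the minimum-cut bound to leading order and determines the largest possible gain
over link-by-link key generation, a factor of $2(1-1/m)$. For chordal graphs we
determine exactly which link capacities admit a gain. The protocol reveals the
sum of the three keys around a triangle and almost nothing else, which raises
the multivariate mutual information.
\end{abstract}

\section{Introduction}

Conference key agreement is the task of giving all users of a network one
common secret. In a quantum network, neighboring users share entangled states,
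and everyone can talk over a public channel. The obvious strategy works link by
link: each pair of neighbors distills a key, and the pairwise keys are then
combined along spanning trees. Its rate is known exactly
\cite{nitinawarat,trushechkin}. The question studied here is \emph{whether a
network can do better than its links do separately.}

\subsection{Motivation: Noisy links}

For two users, the question is settled for a broad class of links. A link is
\emph{distillable} if its relative entropy of entanglement, which bounds its key
rate from above, is attained by entanglement distillation. The class contains
all pure states and all maximally correlated states, and its channel version
contains the erasure, dephasing and pure-loss channels \cite{plob}. In a network
of distillable channels, the capacity between two users is the minimum cut of
the link capacities, so link-by-link operation is optimal \cite{pirandola19}.

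When all $m$ users want the key, the minimum cut is still an upper bound
\cite{pirandola20}, but it can exceed the tree packing rate by a factor of
$2(1-1/m)$. For a triangle of unit links, the two values are $2$ and $3/2$. A
tree packing formula for lossy networks was put forward in the preprint
\cite{takeoka}, and upper bounds for nodes without quantum memory were given in
\cite{neumann}.

The noiseless case was resolved recently. Sun \cite{sun} determined the
conference key capacity of networks of Bell pairs and GHZ states, and Shekhar
and Elkouss \cite{shekhar} determined the GHZ yield of Bell networks. In both
works, tree packing is optimal for Bell pairs. Ishihara, Roga and Takeoka
\cite{ishihara} obtained an upper bound of the same form with entanglement
costs as the edge weights. It is tight for \emph{reversible} links, whose
entanglement cost equals their distillable entanglement. Distillable links are
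in general irreversible, so these results leave the following problem.

\medskip
\noindent\emph{Is tree packing optimal for every network of distillable links?
If not, how much can be gained?}

\subsection{Contributions}

We answer both questions. The starting point is the multivariate mutual
information (MMI), which Chan, Al-Bashabsheh, Zhou, Kaced and Liu
\cite{infoclustering} made the basis of info-clustering. For pairwise keys, the
MMI is the tree packing rate. A central point of \cite{infoclustering} is that
the MMI also detects higher-order dependence, such as a parity relation, and
that its finest optimal partition separates the strongly correlated clusters.
Our protocol \emph{creates} parity relations among
independent keys, and in Theorem~\ref{thm:chordal} the clusters narrow down
where to place them.

The results are as follows.
\begin{enumerate}
\item With suitable distillable links, the users can announce the sums of the
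keys around any chosen triangles. The capacity is then at least the conditional
MMI, up to a lower-order term (Theorem~\ref{thm:main}).
\item On complete graphs, this reaches the cut bound to leading order
(Theorem~\ref{thm:complete}). The largest gain over tree packing on $m$ nodes is
therefore exactly $2(1-1/m)$.
\item On a chordal graph, a gain is possible if and only if the tree packing
rate is below the minimum cut (Theorem~\ref{thm:chordal}).
\item The same gain occurs for generalized dephasing channels and for classical
sources (\S\ref{sec:classical}).
\end{enumerate}

Several ingredients come from earlier work. Our link is a variant of the flower
states used to lock entanglement \cite{locking}. Once measured, it resembles an
example of Renner and Wolf \cite{rennerwolf}, in which the wiretapper holds
either a copy of a shared bit or the sum of two private bits. We use Behrend's
construction \cite{behrend} as in the multiparty protocol of Chandra, Furst and
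Lipton \cite{cfl}. Conditioning on linear relations also underlies the result of
Vrana and Christandl \cite{vrana} that the minimum cut is achievable when the
success probability may vanish. Our protocol succeeds with probability close to
one. Finally, we use additive randomized encodings, which were introduced in
\cite{hikr} and shown to exist for all functions in \cite{begi}. The new step is
to use these encodings to \emph{fill in what the wiretapper sees under every
wrong guess of a key}, and to show that this allows a sum to be revealed.

\medskip
\noindent\textbf{Organization:} The problem is formulated in \S\ref{sec:form}.
The link and the protocol, Algorithm~\ref{alg}, are given in \S\ref{sec:parity},
and they are applied to particular networks in \S\ref{sec:models}. The longer
proofs are in the appendices.

\noindent\textbf{Notations:} Logarithms are binary, $N:=2^n$, and $\ZN$ is the
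group of integers modulo $N$. Bit strings are added modulo two. Two
distributions are \emph{$\delta$-close} if their total variation distance is at
most $\delta$. A \emph{sign} is an element of $\{+1,-1\}$.

\section{Network formulation}
\label{sec:form}

\subsection{Conference key capacity}

Let $G$ be a connected graph, possibly with parallel edges, on a set $V$ of $m$
nodes. The endpoints of each edge $e$ share a finite-dimensional state $\rho_e$,
and a wiretapper holds its purification. The nodes act on many copies of
$\bigotimes_e\rho_e$ by local operations and public discussion, and each node
outputs a key. The joint state of the keys, the wiretapper's system and the
discussion must approach, in trace distance, one in which the keys are equal,
uniform and independent of the rest. The \emph{conference key capacity} $C$ is
the supremum of the achievable numbers of key bits per copy.

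Write $E_D$, $K_D$ and $E_R$ for the distillable entanglement, the distillable
key and the relative entropy of entanglement of a bipartite state. It is known
that
\begin{equation}
S(\rho_B)-S(\rho_{AB})\le E_D\le K_D\le E_R,\label{eq:chain}
\end{equation}
where $S(\cdot)$ is the von Neumann entropy \cite{devetak,hhho}.

\begin{Definition}[Distillable link]
A state is a \emph{distillable link of capacity $c$} if $E_D=K_D=E_R=c$.
\end{Definition}

Since $E_D$ is superadditive and $E_R$ is subadditive, a tensor product of
distillable links is distillable, and the capacities add.

\subsection{Multivariate mutual information and the cut bound}

Let $\Pi'$ be the set of partitions of $V$ into at least two blocks. The MMI
\cite{infoclustering} of random variables $X_V=(X_i\mid i\in V)$ is
\begin{equation}
I(X_V):=\min_{\cP\in\Pi'}\frac{\sum_{D\in\cP}H(X_D)-H(X_V)}{|\cP|-1}.
\label{eq:mmi}
\end{equation}
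The conditional MMI $I(X_V|\Sigma)$ is defined by conditioning every entropy on
$\Sigma$. We need one known coding theorem.

\begin{Proposition}[\cite{cn,chanzheng,salek}]
\label{pro:omni}
Let the nodes and the wiretapper observe independent copies of finite random
variables $X_V$ and $W$, respectively. Then the key rate $I(X_V)-I(X_V\wedge W)$
is achievable.
\end{Proposition}

Indeed, $H(X_V|W)-R_{\rm CO}$ is achievable, where $R_{\rm CO}$ is the least rate
of communication for omniscience \cite{cn,salek}, and
$R_{\rm CO}=H(X_V)-I(X_V)$ \cite{chanzheng}.

For edge weights $c$, let $c(\cP)$ be the total weight of the edges between
different blocks of $\cP$. Define
\[
I(c):=\min_{\cP\in\Pi'}\frac{c(\cP)}{|\cP|-1},\qquad
\lambda(c):=\min_{|\cP|=2}c(\cP).
\]
The tree packing rate $I(c)$ is the MMI of independent pairwise keys of lengths
$c_e$, and $\lambda(c)$ is the minimum cut.

\begin{Proposition}[Known bounds]
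\label{pro:known}
For distillable links of capacities $c_e$,
\[
I(c)\le C\le\lambda(c)\le 2(1-1/m)\,I(c).
\]
\end{Proposition}

\begin{proof}
For the first inequality, distill a key on every link and apply
Proposition~\ref{pro:omni}. For the second, merge the nodes on each side of a
cut and apply $K_D\le E_R$ to the links across it. The third follows from
$2c(\cP)\ge|\cP|\lambda(c)$ and $|\cP|\le m$.
\end{proof}

\begin{Example}
\label{eg:triangle}
Let the edges of a triangle carry independent uniform keys $j_1,j_2,j_3\in\ZN$.
Their MMI is $3n/2$. Suppose that the sum $s=j_1+j_2+j_3$ became public, and
nothing else did. Each node knows two keys, so it would learn the third, and the
conditional MMI would be $2n$.

No single node knows $s$. If the nodes share only the keys, then they cannot
reveal $s$ without leaking more, because $3n/2$ is the capacity of that source
\cite{nitinawarat}. We will see that the rest of a noisy link makes this possible
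at a cost of $O(\sqrt n)$ bits, although it adds nothing to the link's own
capacity.
\end{Example}

\section{Key agreement by parities}
\label{sec:parity}

\subsection{The link}

\begin{Definition}
\label{def:link}
For integers $n,L\ge1$, the \emph{classical link} is the following source. Both
endpoints observe a uniform key $J\in\ZN$. For each $t\in\ZN$, the two endpoints
and the wiretapper observe strings $X_t$, $Y_t$ and $Z_t$ in $\{0,1\}^L$,
respectively. Given $J$, the triples are independent over $t$, and
\begin{itemize}
\item for $t=J$, the string $X_t=Y_t=Z_t$ is uniform;
\item for $t\ne J$, the strings $X_t$ and $Y_t$ are independent and uniform, and
$Z_t=X_t+Y_t$.
\end{itemize}
With $p$ denoting this distribution, the \emph{quantum link} $\rho_{n,L}$ is the
$AB$ marginal of
\begin{equation}
\ket\psi=\sum_{j,x,y,z}\sqrt{p(j,x,y,z)}\;\ket{j,x}_A\ket{j,y}_B\ket z_E.
\label{eq:psi}
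\end{equation}
\end{Definition}

Note that $Z$ is uniform and independent of $J$, and that it is a function of
$(J,X,Y)$. Hence, if both endpoints measure in the computational basis, the
purifying system is left in the state $\ket Z$. The result is exactly the
classical link, and all our protocols begin with this measurement.

\begin{Proposition}
\label{pro:link}
For every $L$, the state $\rho_{n,L}$ is a distillable link of capacity $n$.
\end{Proposition}

\begin{proof}
On bits, the normalized vector $\sum_{x,y}\ket{x,y,x+y}$ is the normalized
vector $\sum_u\ket{u,u,u}$ with a Hadamard gate applied to each qubit. Let $U_j$
apply Hadamard gates to all strings except the $j$-th. After each endpoint
applies $U_j$, controlled by its copy of $j$, the state \eqref{eq:psi} becomes
\begin{equation}
d^{-1/2}\sum_{j,u}\ket{j,u}_A\ket{j,u}_B\,U_j\ket u_E,\quad d:=N2^{NL}.
\label{eq:flower}
\end{equation}
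Both $B$ and $E$ are maximally mixed, so $S(\rho_B)=n+NL$ and
$S(\rho_{AB})=S(\rho_E)=NL$. The left side of \eqref{eq:chain} is therefore $n$.

Let $\sigma$ be the uniform mixture of the $d$ product vectors
$\ket{j,u}\ket{j,u}$. It is separable, and its support contains that of
$\rho_{AB}$. Thus $E_R\le D(\rho_{AB}\|\sigma)=\log d-NL=n$.
\end{proof}

\subsection{Sending a table}

Suppose that one endpoint sends a message padded with $X_J$. The other endpoint
can read it. The wiretapper, not knowing $J$, tries each of the $N$ strings $Z_t$
and obtains a table of $N$ candidate messages. We show that the endpoints can
make the $N-1$ wrong candidates \emph{any function of their joint data}, without
disclosing that data to each other or to the wiretapper.

The tool is the following case of the main theorem of \cite{begi}. We include a
short proof, since efficiency is not needed here.

\begin{Lemma}[Additive encoding]
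\label{lem:are}
Let $f(a,b)$ be a function from a product of two finite sets to a finite set
$\cO$, and let $\delta>0$. There exist a length $\ell$, randomized maps $e_1,e_2$
into $\{0,1\}^\ell$, distributions $\mu_o$ on $\{0,1\}^\ell$ for $o\in\cO$, and a
decoder, such that:
\begin{enumerate}
\item for all $a,b$, and with independent randomness in the two maps,
$e_1(a)+e_2(b)$ is $\delta$-close to $\mu_{f(a,b)}$;
\item the decoder recovers $o$ from a sample of $\mu_o$ with probability at least
$1-\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
See Appendix~\ref{app:are}.
\end{proof}

A \emph{segment} of a link is a set of bit positions, the same in all strings
$X_t,Y_t,Z_t$. Given $J$, disjoint segments are independent.

Let the two endpoints be a sender with data $a$ and a receiver with data $b$,
both from finite sets. A \emph{table} is a family $(o_t\mid t\in\ZN)$ of elements
of $\cO$ such that the \emph{true entry} $o_J$ is a function of $a$ alone, and
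every other entry is $o_t=g(t,a,b)$ for a fixed function $g$.

\begin{Lemma}[Sending a table]
\label{lem:table}
For every $g$ and $\delta>0$, there is a protocol that uses one fresh segment,
and a fixed randomized map $\Gamma$ on $\cO^N$, with the following property. For
all values of $J,a,b$, the pair
\[
(\text{receiver's output},\ \text{wiretapper's data})
\]
is $N\delta$-close to $(o_J,\Gamma((o_t)_t))$. Here the wiretapper's data
consists of her strings on the segment and all announcements of the protocol.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:are} to $f((t,a),b)=g(t,a,b)$. Let $X_t,Y_t,Z_t$ now denote
the strings on a segment of length $\ell$. The receiver announces
$(F'_t)_t$, and then the sender announces $(F_t)_t$, where
\begin{align*}
F'_t&=Y_t+e_2(b), & F_t&=X_t+e_1(t,a) &&(t\ne J),\\
F'_J&\text{ is uniform}, & F_J&=X_J+F'_J+\xi_J. &&
\end{align*}
Here $\xi_J$ is a sample of $\mu_{o_J}$, and fresh randomness is used for every
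$t$. The receiver computes $\xi_J=F_J+F'_J+Y_J$ and decodes it.

For $t\ne J$, let $\xi_t$ be the sum of the two encodings. For \emph{every} $t$,
the pair $(F_t,F'_t)$ is uniform and independent of $\xi_t$, and
$Z_t=F_t+F'_t+\xi_t$. Let $\Gamma$ generate the triples $(F_t,F'_t,Z_t)$
independently by this rule, with $\xi_t\sim\mu_{o_t}$. Each of the $N-1$ indices
$t\ne J$ contributes at most $\delta$ to the distance, and so does a decoding
error.
\end{proof}

\subsection{Revealing the sum around a triangle}

It remains to design tables whose true entries determine the sum, while the
distribution of the complete tables does not show which entries are true. We use
the following form of Behrend's construction \cite{behrend}.

\begin{Lemma}
\label{lem:behrend}
There is a coloring $\kappa$ of $\ZN$ with at most $2^{4\lceil\sqrt n\rceil}$
colors such that $\kappa(a-d)=\kappa(a)=\kappa(a+d)$ implies $d=0$.
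\end{Lemma}

\begin{proof}
See Appendix~\ref{app:behrend}.
\end{proof}

Call the nodes of the triangle $\mathsf A,\mathsf B,\mathsf C$. Let the keys on
$\mathsf{AB}$, $\mathsf{BC}$ and $\mathsf{AC}$ be $j_1$, $j_2$ and $j_3$, and let
$s=j_1+j_2+j_3$. No single node knows $s$, but \emph{any two nodes jointly
determine it}. The wrong entries of a table may therefore depend on $s$.

\begin{Algorithm}[Revealing $s$]
\label{alg}
Let $\epsilon:=1/(2N-1)$, and let $M$ be a large odd integer.
\begin{enumerate}
\item $\mathsf B$ announces the color $k:=\kappa(j_1-j_2)$. Put
\[\cB:=\{(u,v)\in\ZN^2\mid\kappa(u-v)=k\}.\]

\item For each $(u,v)\in\cB$ and each of the $n$ bit positions, there are $M$
independent \emph{trials}. In one trial, let $\chi(t)$ be the sign given by that
bit of $t\in\ZN$. Put $t^*:=s-u-v$ and
\begin{align*}
\beta_t&:=\begin{cases}\chi(t)\chi(t^*)&\text{if }(u,s-u-t)\in\cB,\\
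1&\text{otherwise,}\end{cases}\\
\alpha_t&:=\chi(t^*)\beta_t.
\end{align*}
$\mathsf A$ draws uniform signs $U_t$ for all $t$, a fair coin for each
$t\ne j_3$, and an index $T$. $\mathsf C$ draws uniform signs $U'_t$ for
$t\ne j_3$, and an index $T'$. Each index equals $j_3$ with probability
$\epsilon$, and equals each other element of $\ZN$ with probability $2\epsilon$.
All draws are private and independent. Define
\begin{align*}
R_t&:=\begin{cases}U_t&t=j_3,\\
\alpha_tU_t&t\ne j_3,\text{ coin $t$ is heads},\\
\beta_tU'_t&t\ne j_3,\text{ coin $t$ is tails},\end{cases}\\
Q&:=\begin{cases}\alpha_{j_3}R_{j_3}&T=j_3,\\ U_T&T\ne j_3,\end{cases}\\
Q'&:=\begin{cases}\beta_{j_3}R_{j_3}&T'=j_3,\\ U'_{T'}&T'\ne j_3.\end{cases}
\end{align*}

\item $\mathsf A$ sends $\mathsf C$ the table whose entry $t$ lists $R_t$ for all
trials.

\item $\mathsf A$ sends $\mathsf B$ the table whose entry $u$ lists $Q$ for all
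trials with first coordinate $u$.

\item $\mathsf C$ sends $\mathsf B$ the table whose entry $v$ lists $Q'$ for all
trials with second coordinate $v$.

\item $\mathsf B$ now knows $Q$ and $Q'$ for the trials with $(u,v)=(j_1,j_2)$.
It estimates each bit of $j_3$ by the majority of the products $QQ'$, and
announces the resulting estimate $\hat s$ of $s$.
\end{enumerate}
\end{Algorithm}

The lists are padded to a length that does not depend on $k$. Two things need
checking. Steps 3--5 must be valid uses of Lemma~\ref{lem:table}, which is where
the coloring enters. The tables must also hide the keys.

\begin{Lemma}[True entries are local]
\label{lem:local}
In a trial with $u=j_1$, we have $\alpha_{j_3}=\chi(j_3)$. In a trial with
$v=j_2$, we have $\beta_{j_3}=1$.
\end{Lemma}

\begin{proof}
If $u=j_1$, then $(u,s-u-j_3)=(j_1,j_2)\in\cB$. So
$\beta_{j_3}=\chi(j_3)\chi(t^*)$, and the first claim follows.

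Now let $v=j_2$ and put $d:=j_1-u$, so that $s-u-j_3=j_2+d$. If
$(u,j_2+d)\notin\cB$, then $\beta_{j_3}=1$ by definition. Otherwise, the three
pairs
\[(u,j_2+d),\qquad(u,j_2),\qquad(u+d,j_2)=(j_1,j_2)\]
all lie in $\cB$. Their differences $u-j_2-d$, $u-j_2$ and $u-j_2+d$ have the
same color, so $d=0$ by Lemma~\ref{lem:behrend}. Then $t^*=j_3$, and again
$\beta_{j_3}=1$.
\end{proof}

Thus the true entries in Steps 3 and 4 can be computed by $\mathsf A$ alone. The
true entry in Step 5 can be computed by $\mathsf C$ alone, once it has received
$R_{j_3}$ in Step 3. Every other entry is a function of the data of the two
endpoints concerned, since those data determine all three keys.

\begin{Lemma}[Tables hide the keys]
\label{lem:hide}
The joint distribution of the three tables depends on $(j_1,j_2,j_3)$ only
through $(s,k)$. In a trial with $(u,v)=(j_1,j_2)$, we have
$\Ex[QQ']=\epsilon^2\chi(j_3)$.
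\end{Lemma}

\begin{proof}
Given the keys, the trials are independent, and they are indexed by a set that
depends only on $k$. It therefore suffices to consider $(R,Q,Q')$ in one trial,
where $R:=(R_t)_t$.

The vector $R$ is uniform. Given $R$, the pairs $(U_t,U'_t)$ with $t\ne j_3$ are
independent. In each pair, one member is fixed by $R_t$ and the other is uniform,
according to a fair coin. Hence
\begin{gather*}
\Ex[U_t|R]=\tfrac12\alpha_tR_t,\qquad \Ex[U'_t|R]=\tfrac12\beta_tR_t,\\
\Ex[U_tU'_t|R]=0.
\end{gather*}
Now average over $T$ and $T'$. The factors $\frac12$ cancel the doubled
probabilities of the indices $t\ne j_3$, and we obtain
\begin{align*}
\Ex[Q|R]&=\epsilon\sum_t\alpha_tR_t,\qquad
\Ex[Q'|R]=\epsilon\sum_t\beta_tR_t,\\
\Ex[QQ'|R]&=\epsilon^2\alpha_{j_3}\beta_{j_3}
+\epsilon^2\sum_{t\ne t'}\alpha_t\beta_{t'}R_tR_{t'}.
\end{align*}
These three expectations determine the conditional distribution of the two signs
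$Q,Q'$. The only term that singles out $j_3$ is $\alpha_{j_3}\beta_{j_3}$, and
$\alpha_t\beta_t=\chi(t^*)$ for every $t$. The signs $\alpha_t,\beta_t$ and the
element $t^*$ depend on the keys only through $(s,k)$, which proves the first
claim.

Averaging over $R$ gives $\Ex[QQ']=\epsilon^2\chi(t^*)$, and $t^*=j_3$ when
$(u,v)=(j_1,j_2)$.
\end{proof}

The guarantee holds for every value of the keys. The algorithm can therefore be
run on several triangles, even if they share edges.

\begin{Theorem}
\label{thm:main}
Let $\cT$ be a list of triangles of $G$, each given by its three edges, and let
$n\ge1$. Place $\rho_{n,L}$ on every edge of $G$. Let $J_i$ be the tuple of keys
on the edges at node $i$, and let $\Sigma$ be the tuple of the sums of the keys
around the triangles in $\cT$. For all sufficiently large $L$,
\begin{equation}
C\ \ge\ I(J_V|\Sigma)-4|\cT|\lceil\sqrt n\rceil-1.\label{eq:main}
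\end{equation}
\end{Theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Both $n$ and $L$ are fixed in \eqref{eq:main}. The capacity is the usual limit
over many copies of this one finite-dimensional network, with error tending to
zero.

\section{Special networks and model reductions}
\label{sec:models}

\subsection{Complete networks}

\begin{Theorem}
\label{thm:complete}
For every $m\ge3$ and $n\ge1$, there is a distillable link of capacity $n$ such
that the complete graph on $m$ nodes, with this link on every edge, satisfies
\[
(m-1)n-4\binom{m-1}{2}\lceil\sqrt n\rceil-1\ \le\ C\ \le\ (m-1)n.
\]
The tree packing rate of this network is $mn/2$.
\end{Theorem}

\begin{proof}
The minimum cut is $(m-1)n$, which gives the upper bound. The partition into
singletons gives $I(c)\le mn/2$, and the last inequality of
Proposition~\ref{pro:known} gives equality.

For the lower bound, let $\cT$ consist of the $\binom{m-1}2$ triangles through
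node $1$. Given $\Sigma$, every node determines all the keys at node $1$, and
these determine all the other keys. The $m-1$ keys at node $1$ are independent of
$\Sigma$, because each sum contains a key of its own. So every entropy in
\eqref{eq:mmi}, conditioned on $\Sigma$, equals $(m-1)n$. Hence
$I(J_V|\Sigma)=(m-1)n$. Apply Theorem~\ref{thm:main} and
Proposition~\ref{pro:link}.
\end{proof}

\begin{Example}
For the triangle with $n=100$, the capacity is at least $159$, while tree packing
gives $150$. As $n$ grows, the capacity per unit of link capacity tends to $2$,
instead of the value $3/2$ for Bell pairs.
\end{Example}

\begin{Corollary}
For every $m\ge3$, the supremum of $C/I(c)$ over connected $m$-node networks of
distillable links with positive capacities is $2(1-1/m)$.
\end{Corollary}

\begin{proof}
Combine Proposition~\ref{pro:known} with Theorem~\ref{thm:complete} as
$n\to\infty$.
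\end{proof}

\subsection{Locating the gain by clustering}

Let $G$ be a connected simple graph with positive integer weights $c$. Call a
partition \emph{optimal} if it attains $I(c)$. There is a unique finest optimal
partition, the \emph{fundamental partition}. It can be computed in polynomial
time, and its non-singleton blocks are the first clusters of info-clustering
\cite[\S III]{infoclustering}. Say that a partition \emph{splits} a triangle if
the three nodes lie in three different blocks. It suffices to reveal the sums
around triangles that the fundamental partition splits.

\begin{Theorem}
\label{thm:chordal}
Suppose that every optimal partition splits some triangle. Then there are
distillable links, with capacities proportional to $c$, for which $C$ is strictly
larger than the tree packing rate.

If the binary cycle space of $G$ is spanned by triangles, as it is for every
chordal graph, then such links exist if and only if $I(c)<\lambda(c)$.
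\end{Theorem}

\begin{proof}
See Appendix~\ref{app:chordal}.
\end{proof}

On these graphs, then, link-by-link operation is optimal for all distillable
links only when the cut bound already shows it to be.

\subsection{Classical sources and dephasing channels}
\label{sec:classical}

The protocol uses only the classical link of Definition~\ref{def:link}. The
two-party key capacity of that source is exactly $n$: the key $J$ achieves it,
and every protocol for the source is also a protocol for $\rho_{n,L}$.
Theorems~\ref{thm:main} and \ref{thm:complete} therefore also hold for classical
pairwise independent networks with a wiretapper on each link.

By \eqref{eq:flower}, the link is locally equivalent to the Choi state of the
generalized dephasing channel
\[\ket{j,u}\ \longmapsto\ \ket{j,u}_B\otimes U_j\ket u_E.\]
Its quantum capacity is at least the coherent information $n$. The channel
multiplies its input entrywise by the Gram matrix of the vectors $U_j\ket u$,
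whose eigenvalues are $0$ and $N$. So it is at most $N$ times the completely
dephasing channel, in the completely positive order. By \cite{cmh}, a channel
that is at most $N$ times an entanglement-breaking channel has two-way assisted
key capacity at most $\log N$. Both capacities thus equal $n$. The lower bounds
above carry over to networks of these channels, by sending halves of maximally
entangled states.

\section{Conclusion}

The conference key capacity of a network of distillable links is not determined
by the capacities of its links. On a complete graph, it equals the tree packing
rate for Bell pairs, and it approaches the minimum cut for other links of the
same capacity. In particular, the entanglement cost in the recent tree packing
converse cannot be replaced by the relative entropy of entanglement. The gain
comes from parity relations, which the MMI measures and which the noise in the
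links allows the nodes to create.

Our links are designed for this purpose, and their dimension grows very quickly
with $n$. We have not determined the capacity of networks of pure-loss or qubit
dephasing channels. Our result shows that a tree packing converse for them would
have to use more than their distillability. We also leave open whether a gain is
possible for GHZ distillation, or on graphs without triangles.

\appendices

\section{Proof of Lemma~\ref{lem:are}}
\label{app:are}

We combine the private simultaneous messages of \cite{fkn} with the observation
of \cite{alpern} that anonymity yields a shared secret bit.

\emph{Messages with common randomness.} By enlarging the sets and extending $f$,
assume that $\cO$ and the range $\mathcal Y$ of $b$ are nonzero binary vector
spaces. Let $\omega=(\pi,(r_y)_{y\in\mathcal Y})$ be uniform on
$\mathcal Y\times\cO^{\mathcal Y}$, which we identify with $\{0,1\}^h$. Put
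\begin{align*}
m_1(a,\omega)&:=(f(a,y+\pi)+r_y)_{y\in\mathcal Y},\\
m_2(b,\omega)&:=(b+\pi,\ r_{b+\pi}).
\end{align*}
The vector $m_1$ and the index $b+\pi$ are uniform and independent. The last
component of $m_2$ is the entry of $m_1$ at that index plus $o:=f(a,b)$. So
$(m_1,m_2)$ determines $o$, and its distribution $\tau_o$ depends only on $o$.
This description defines $\tau_o$ for every $o\in\cO$.

\emph{One attempt.} Let $\mathbb F$ be a field of characteristic two and of large
order $q$. Embed $m_1$ and $m_2$ in disjoint bit positions of $\mathbb F$, so that
$m_1+m_2$ encodes the pair. An attempt consists of $2h$ \emph{slots} in
$\mathbb F^2$, indexed by $\{1,\dots,h\}\times\{0,1\}$, and one final coordinate
in $\mathbb F$.

The first encoder draws a uniform $\omega\in\{0,1\}^h$. For each $i$, it puts a
uniform pair $(x_i,y_i)$ in slot $(i,\omega_i)$ and zero in the other slot. Its
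final coordinate is
\[m_1(a,\omega)+\textstyle\sum_ix_iy_i.\]
The second encoder draws an independent uniform $\omega'$. For each $i$, it puts
a uniform pair $(x'_i,y'_i)$ in slot $(i,1-\omega'_i)$ and zero in the other
slot. Its final coordinate is
\[m_2(b,\omega')+\textstyle\sum_ix'_iy'_i.\]
Consider the sum of the two outputs. The distribution of its slots does not
depend on $(a,b)$. There are two cases.
\begin{itemize}
\item If $\omega=\omega'$, all $2h$ slots are uniform and independent of
$\omega$. The final coordinate is the sum of the products within the slots, plus
an independent sample of $\tau_o$.
\item Otherwise, let $i$ be the first index with $\omega_i\ne\omega'_i$. One slot
at $i$ is zero, and the other holds $(x,y):=(x_i+x'_i,y_i+y'_i)$. The pair
$(x_i,y_i)$ is uniform given all slots and all other draws, and
\[x_iy_i+x'_iy'_i=x_iy+y_ix+xy.\]
Unless $(x,y)=(0,0)$, which has probability $q^{-2}$, the final coordinate is
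therefore uniform given the slots.
\end{itemize}
Define $\nu_o$ by the same two cases, with the final coordinate always uniform in
the second case. The sum is $q^{-2}$-close to $\nu_o$.

If a sample of $\nu_o$ has no zero slot, then it belongs to the first case, and
it determines $o$. When $q^2\ge4h$, this has probability at least
$2^{-h}(1-2hq^{-2})\ge2^{-h-1}$.

\emph{Repetition.} Choose $r$ with $(1-2^{-h-1})^r\le\delta$, and then choose $q$
with $rq^{-2}\le\delta$ and $q^2\ge4h$. Let $e_1$ and $e_2$ make $r$ independent
attempts, and let $\mu_o:=\nu_o^{\otimes r}$. The decoder uses any attempt that
has no zero slot. \qed

\section{Proof of Lemma~\ref{lem:behrend}}
\label{app:behrend}

Let $r:=\lceil\sqrt n\rceil$. Split the $n$ bits of an element of $\ZN$ into at
most $r$ consecutive digits, of lengths $1\le\ell_i\le r$. Color the element by
the leading bits of its digits and by the sum of the squares of its digits. There
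are at most $2^r\cdot r4^r\le2^{4r}$ colors.

Suppose that $a$, $b:=a-d$ and $b':=a+d$ have the same color. Their $i$-th digits
have the same leading bit, so
\[|b_i+b'_i-2a_i|<2^{\ell_i}.\]
Since $b+b'\equiv2a\pmod N$, the expression for the lowest digit is divisible by
$2^{\ell_i}$, and hence vanishes. By induction on $i$, it vanishes for every
digit. The digit vector of $a$ is thus the midpoint of those of $b$ and $b'$. The
three vectors have the same Euclidean norm, so they are equal, and $d=0$. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Fix $\eta>0$, and consider one copy of the network. The nodes measure their links
and run Algorithm~\ref{alg} on each triangle of $\cT$ in turn. They use fresh
private randomness, and a fresh segment for each table. Let $J$ be the tuple of
all keys, $K$ the tuple of announced colors, and $\hat\Sigma$ the tuple of
announced estimates. Let $W$ consist of all the wiretapper's strings and all
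announcements.

\emph{Parameters.} If the true entries are delivered correctly, then
Lemma~\ref{lem:hide} and Hoeffding's inequality show that each majority vote
fails with probability at most $e^{-M\epsilon^4/2}$. Choose $M$ with
$|\cT|\,n\,e^{-M\epsilon^4/2}\le\eta/2$. This fixes the finite sets and the
functions $g$ for all $3|\cT|$ tables. Choose $\delta$ with
$3|\cT|N\delta\le\eta/2$, and let $L$ be at least the total length of the
segments that Lemma~\ref{lem:table} requires.

\emph{An ideal experiment.} Apply Lemma~\ref{lem:table} to the tables one at a
time, conditioning on the keys and on all earlier data. This is allowed because
each segment is fresh, and because later steps use nothing from the segment
except the receiver's output. At a total cost of $\eta/2$ in total variation, we
may assume that every true entry is delivered correctly, and that the
wiretapper's data for each table is generated from that table by its map
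$\Gamma$. At a further cost of $\eta/2$, replace $\hat\Sigma$ by $\Sigma$. Let
$W^\circ$ be the wiretapper's view in the resulting experiment. Then
$(J,\hat\Sigma,W)$ is $\eta$-close to $(J,\Sigma,W^\circ)$.

Given $J$, the tables of different triangles are independent in this experiment.
By Lemma~\ref{lem:hide}, their distribution depends on $J$ only through
$(\Sigma,K)$. The wiretapper's unused bits are uniform and independent of $J$ and
of the rest of her view. Hence $J-(\Sigma,K)-W^\circ$ is a Markov chain, and
\begin{equation}
H(J|W^\circ)\ge H(J|\Sigma,K)\ge H(J|\Sigma)-4|\cT|\lceil\sqrt n\rceil.
\label{eq:leak}
\end{equation}

\emph{Coding over many copies.} Run the real protocol independently on each copy
of the network. This gives a memoryless classical source, in which node $i$ holds
$X_i:=(J_i,\hat\Sigma)$ and the wiretapper holds $W$. Since $\hat\Sigma$ is part
of every $X_i$ and of $W$,
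\begin{align*}
I(X_V)&=H(\hat\Sigma)+I(J_V|\hat\Sigma),\\
I(X_V\wedge W)&=H(\hat\Sigma)+H(J|\hat\Sigma)-H(J|W).
\end{align*}
Proposition~\ref{pro:omni} gives
\begin{equation}
C\ge I(J_V|\hat\Sigma)-H(J|\hat\Sigma)+H(J|W).\label{eq:rate}
\end{equation}

Conditional entropy is continuous in total variation, with a modulus that depends
only on the alphabet of the variable whose entropy is taken \cite{alicki}. That
alphabet is fixed by $G$ and $n$, and does not depend on $L$. For small enough
$\eta$, replacing $(\hat\Sigma,W)$ by $(\Sigma,W^\circ)$ therefore changes the
right side of \eqref{eq:rate} by at most $1$. Together with \eqref{eq:leak}, this
proves \eqref{eq:main}. \qed

\section{Proof of Theorem~\ref{thm:chordal}}
\label{app:chordal}

\emph{The gain.} Let $\cT$ be the set of triangles split by the fundamental
partition, and let $r(\cP)$ be the number of them that $\cP$ splits. Every optimal
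partition is a coarsening of the fundamental one, so any triangle that it splits
belongs to $\cT$. By hypothesis, $r(\cP)\ge1$ for every optimal $\cP$.

Put $b:=|\cT|$, and replace each edge $e$ by $bc_e$ parallel copies of
$\rho_{n,L}$. Together they form a distillable link of capacity $nbc_e$, so the
tree packing rate is $nb\,I(c)$. Give each triangle of $\cT$ its own copy of each
of its three edges.

Given $\Sigma$, the triples of keys on different triangles and the remaining keys
are all independent. Each triple has entropy $2n$ and is determined by any one of
its three nodes. If the triangle meets one, two or three blocks of $\cP$, the
triple contributes $0$, $2n$ or $4n$ to the numerator of \eqref{eq:mmi}. Without
the conditioning, it would contribute $0$, $2n$ or $3n$. Hence
\[
I(J_V|\Sigma)=n\min_{\cP\in\Pi'}\frac{b\,c(\cP)+r(\cP)}{|\cP|-1}.
\]
Each ratio on the right is strictly larger than $b\,I(c)$: either $\cP$ is not
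optimal, or $r(\cP)\ge1$. The minimum is therefore $b\,I(c)+\theta$, for some
$\theta>0$ that does not depend on $n$. For large $n$ and then large $L$,
Theorem~\ref{thm:main} gives $C>nb\,I(c)$.

\emph{Graphs whose cycle space is spanned by triangles.} If $I(c)=\lambda(c)$,
then Proposition~\ref{pro:known} rules out a gain. Suppose that
$I(c)<\lambda(c)$, and let $\cP$ be optimal. We show that $\cP$ splits a triangle.

Every block of $\cP$ induces a connected subgraph. Otherwise, dividing a block
into its components would increase $|\cP|$ and leave $c(\cP)>0$ unchanged. Let
$G'$ be the connected simple graph on the blocks, in which two blocks are adjacent
if an edge of $G$ joins them. If $G'$ were a tree, then $c(\cP)$ would be a sum of
$|\cP|-1$ cuts of $G$, which would give $I(c)\ge\lambda(c)$. So $G'$ contains a
cycle. Since the blocks are connected, this cycle lifts to a cycle of $G$.

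Consider the binary linear map that sends each edge of $G$ between two blocks to
the corresponding edge of $G'$, and each edge inside a block to zero. The lifted
cycle has a nonzero image, while every triangle that $\cP$ does not split has image
zero. The lifted cycle is a sum of triangles, so $\cP$ splits one of them. The
first part of the theorem now applies. \qed

\begin{thebibliography}{99}

\bibitem{infoclustering} C.~Chan, A.~Al-Bashabsheh, Q.~Zhou, T.~Kaced, and T.~Liu,
``Info-clustering: A mathematical theory for data clustering,'' arXiv:1605.01233,
2016.

\bibitem{nitinawarat} S.~Nitinawarat, C.~Ye, A.~Barg, P.~Narayan, and A.~Reznik,
``Secret key generation for a pairwise independent network model,'' \emph{IEEE
Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{trushechkin} A.~Trushechkin, H.~Kampermann, and D.~Bru\ss,
``Spanning-tree-packing protocol for conference key propagation in quantum
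networks,'' arXiv:2506.04105, 2025.

\bibitem{plob} S.~Pirandola, R.~Laurenza, C.~Ottaviani, and L.~Banchi,
``Fundamental limits of repeaterless quantum communications,'' \emph{Nat.
Commun.}, vol.~8, 2017.

\bibitem{pirandola19} S.~Pirandola, ``End-to-end capacities of a quantum
communication network,'' \emph{Commun. Phys.}, vol.~2, 2019.

\bibitem{pirandola20} S.~Pirandola, ``General upper bound for conferencing keys in
arbitrary quantum networks,'' \emph{IET Quantum Commun.}, vol.~1, 2020.

\bibitem{takeoka} M.~Takeoka, E.~Kaur, W.~Roga, and M.~M. Wilde, ``Multipartite
entanglement and secret key distribution in quantum networks,'' arXiv:1912.10658,
2019.

\bibitem{neumann} J.~Neumann, H.~Kampermann, D.~Bru\ss, and A.~Trushechkin,
``Bounds on quantum conference key agreement in pair-entangled networks,''
arXiv:2605.18399, 2026.

\bibitem{sun} H.~Sun, ``The capacity of conference key agreement over GHZ
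networks,'' arXiv:2611.32886, 2026.

\bibitem{shekhar} S.~Shekhar and D.~Elkouss, ``An entanglement monotone for GHZ
distillation,'' arXiv:2611.37558, 2026.

\bibitem{ishihara} M.~Ishihara, W.~Roga, and M.~Takeoka, ``Fundamental limits of
multipartite entanglement and common key distribution in quantum networks,''
arXiv:2611.38674, 2026.

\bibitem{locking} K.~Horodecki, M.~Horodecki, P.~Horodecki, and J.~Oppenheim,
``Locking entanglement with a single qubit,'' \emph{Phys. Rev. Lett.}, vol.~94,
2005.

\bibitem{rennerwolf} R.~Renner and S.~Wolf, ``New bounds in secret-key agreement:
The gap between formation and secrecy extraction,'' in \emph{Proc. EUROCRYPT},
2003.

\bibitem{behrend} F.~A. Behrend, ``On sets of integers which contain no three terms
in arithmetical progression,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~32, 1946.

\bibitem{cfl} A.~K. Chandra, M.~L. Furst, and R.~J. Lipton, ``Multi-party
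protocols,'' in \emph{Proc. STOC}, 1983.

\bibitem{vrana} P.~Vrana and M.~Christandl, ``Entanglement distillation from
Greenberger--Horne--Zeilinger shares,'' \emph{Commun. Math. Phys.}, vol.~352, 2017.

\bibitem{hikr} S.~Halevi, Y.~Ishai, E.~Kushilevitz, and T.~Rabin, ``Additive
randomized encodings and their applications,'' in \emph{Proc. CRYPTO}, 2023.

\bibitem{begi} N.~Bitansky, S.~Erabelli, R.~Garg, and Y.~Ishai, ``Shuffling is
universal: Statistical additive randomized encodings for all functions,''
Cryptology ePrint Archive, 2025.

\bibitem{devetak} I.~Devetak and A.~Winter, ``Distillation of secret key and
entanglement from quantum states,'' \emph{Proc. R. Soc. A}, vol.~461, 2005.

\bibitem{hhho} K.~Horodecki, M.~Horodecki, P.~Horodecki, and J.~Oppenheim,
``General paradigm for distilling classical key from quantum states,'' \emph{IEEE
Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{cn} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple
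terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{chanzheng} C.~Chan and L.~Zheng, ``Mutual dependence for secret key
agreement,'' in \emph{Proc. CISS}, 2010.

\bibitem{salek} F.~Salek and A.~Winter, ``New protocols for conference key and
multipartite entanglement distillation,'' arXiv:2308.01134, 2023.

\bibitem{cmh} M.~Christandl and A.~M\"uller-Hermes, ``Relative entropy bounds on
quantum, private and repeater capacities,'' \emph{Commun. Math. Phys.}, vol.~353,
2017.

\bibitem{fkn} U.~Feige, J.~Kilian, and M.~Naor, ``A minimal model for secure
computation,'' in \emph{Proc. STOC}, 1994.

\bibitem{alpern} B.~Alpern and F.~B. Schneider, ``Key exchange using `keyless
cryptography','' \emph{Inf. Process. Lett.}, vol.~16, 1983.

\bibitem{alicki} R.~Alicki and M.~Fannes, ``Continuity of quantum conditional
information,'' \emph{J. Phys. A}, vol.~37, 2004.

\end{thebibliography}
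\end{document}
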